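# Jaywalking on a Tighter Leash – Approximation Schemes for the Fréchet Distance with Shortcuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shortcut Fréchet distance compares a curve $X$ with the best curve obtained by skipping vertices of a second curve $Y$. Driemel and Har-Peled gave a near-linear time $(3+\varepsilon)$-approximation for the case that both curves are $c$-packed. We give a $(1+\varepsilon)$-approximation that requires only $X$ to be $c$-packed, and whose running time is smaller by a factor of $c\log n$. Limiting the number of shortcuts to any given $k$ costs one extra logarithmic factor.

We also remove the packedness assumption when the number of shortcuts is unbounded. For arbitrary curves in $\mathbb R^d$ with polynomially bounded integer coordinates, we obtain

- a $(3+\varepsilon)$-approximation in near-linear time, and
- a $(1+\varepsilon)$-approximation in strongly subquadratic time, roughly $n^{5/3}$ in the plane.

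The main new tool is a forest of near-linear size that represents all cheap shortcuts at once.

## 1. Introduction

One bad measurement can determine the Fréchet distance between two otherwise identical curves. Driemel and Har-Peled [DH13] addressed this by allowing portions of the noisy curve to be replaced by straight segments before the distance is measured. They approximated the resulting distance within a factor of $3+\varepsilon$, and asked whether this factor can be improved. We show that it can be made arbitrarily close to one.

**The task at hand.** The input consists of polygonal curves $X$ and $Y$ in $\mathbb R^d$, with $n$ vertices in total. We look for a subsequence of the vertices of $Y$, including the first and the last, whose polygonal curve has minimum Fréchet distance to $X$. This minimum is the *directed vertex-restricted shortcut Fréchet distance*.

**Input model.** A curve is *$c$-packed* if its length inside every ball of radius $r$ is at most $cr$ [DHW12]. The main theorem of [DH13] assumes this of both curves, and gives a $(3+\varepsilon)$-approximation in time
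$$O\big(c^2 n\log^2 n\,(\log n+\varepsilon^{-2d}\log(1/\varepsilon))\big).$$
We make no assumption on the shape of the noisy curve $Y$.

**Challenge and ideas.** A *tunnel* matches a shortcut of $Y$ to a subcurve of $X$. Even for packed curves there can be quadratically many relevant tunnels. The algorithm of [DH13] inspects a constant number of tunnels per endpoint, and this is where it loses the factor three.

We keep all the tunnels, implicitly. Consider the shortcuts that pass a fixed point near $X$. At distance $r$ from this point, the direction of a shortcut matters only up to $\varepsilon\delta/r$, where $\delta$ is the distance threshold. On the other hand, all shortcuts that follow $X$ this far have directions within $O(\delta/r)$ of each other. So only $O(\varepsilon^{1-d})$ classes of directions are relevant at any time, and these classes form a forest.

A second difficulty is the search for $\delta$. We show that, up to a factor of $O(n)$, the optimum is either a vertex-edge distance or the product of a distance between two vertices and a distance between two edge directions. Such products can be searched without evaluating tunnels.

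### Our results

**(A) An approximation scheme.** If $X$ is $c$-packed and $Y$ is arbitrary, we compute a $(1+\varepsilon)$-approximation in time
$$O\big(cn\log^2 n+cn\,\varepsilon^{-2d}\log(n/\varepsilon)\big).$$
With at most $k$ shortcuts and fixed $\varepsilon$, the time is $O(cn\log^3 n)$, independently of $k$. The previous bound for that variant was $O(c^2kn\log^3 n)$, with factor $3+\varepsilon$ [DH13]. See Theorem 4.4.

**(B) A data structure for tunnels.** For any curve $X$ and any set of tunnel endpoints, we represent all cheap tunnels in near-linear space, up to a factor of $1+\varepsilon$ in their price. See Theorem 5.4.

**(C) Arbitrary curves in near-linear time.** For any two curves with coordinates in $\{0,\dots,U\}$, we compute a $(3+\varepsilon)$-approximation in $O(n\log^2 n\log\log U)$ time, for fixed $\varepsilon$. See Theorem 6.3.

**(D) An approximation scheme for arbitrary curves.** In the same setting, we compute a $(1+\varepsilon)$-approximation in $O(n^{2-1/(2d-1)}\log^4(nU))$ time. See Theorem 6.6.

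Results (C) and (D) allow an unbounded number of shortcuts. All the algorithms are deterministic.

**Related work.** Buchin, Driemel and Speckmann [BDS14] decide the vertex-restricted problem exactly in $O(n^3\log n)$ time in the plane. They also show that the problem is NP-hard if shortcuts may start and end inside edges. For that variant, Conradi and Driemel [CD22] give a $(3+\varepsilon)$-approximate decider in the plane. For fixed $\varepsilon$, it takes $O(kn^2\log^2 n)$ time in general and $O(kcn\log^2 n)$ time for two $c$-packed curves. For the vertex-restricted distance, we know of no earlier subquadratic algorithm with factor below three, even for packed curves, and of none with a constant factor for arbitrary curves.

The ordinary Fréchet distance can be $(1+\varepsilon)$-approximated in linear time for two packed curves [BDHR26], and in near-linear time if just one is packed [GMW24, CHHO25]. For arbitrary curves, a factor of $3+\varepsilon$ is possible in strongly subquadratic time [HO26], but no factor below three is, unless the Strong Exponential Time Hypothesis fails [BOS19]. Result (D) shows that this barrier disappears when shortcuts are allowed.

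**Previous work on the techniques.** Maintaining a wedge of feasible directions is classical in curve simplification [GHMS93], and it was applied to shortcuts in [BDS14, CD22]. Agarwal and Varadarajan [AV00] used divide and conquer to represent a graph of shortcuts compactly. Our search follows the staged approach of [DHW12, DH13]. Result (C) combines a monotonicity lemma of [DH13] with a greedy scan, in the spirit of the algorithms of Ben Avraham et al. [AFKKS15] for discrete and semi-continuous shortcuts.

**Organization.** Section 2 contains definitions and tools. The algorithm for (A) is described in Section 3 and analyzed in Section 4. Section 5 presents the data structure, and Section 6 deals with arbitrary curves. Section 7 lists open problems.

## 2. Preliminaries

**Notation.** The dimension $d\ge2$ is a constant, and $0<\varepsilon\le1$. We use a real RAM with constant-time floor, logarithm and root operations. The curve $X$ is parameterized by arc length on $[0,L]$, where $L>0$, and has no edges of length zero. Its subcurve between parameters $s\le t$ is $X[s,t]$. If $X$ is $c$-packed, we may assume $2\le c\le 2n$. The vertices of $Y$ are $y_1,\dots,y_m$, with $m\ge2$.

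A *dyadic cube* is a half-open cube of the grid $2^i\mathbb Z^d$, for some integer $i$. Two dyadic cubes are either disjoint or nested. Given $\delta>0$ and $\varepsilon$, we write $\eta=\varepsilon\delta$. We let $G$ be a set of $O(\varepsilon^{-d})$ vectors of norm at most $\delta$, such that every vector of norm at most $\delta$ is within distance $\eta$ of $G$.

### 2.1. Background and standard definitions

A *matching* of two curves is a pair of continuous, non-decreasing, surjective reparameterizations. The *Fréchet distance* $d_F$ is the minimum, over all matchings, of the largest distance between matched points. We use the triangle inequality and the following standard facts throughout.

**Observation 2.1.**

(i) For segments, $d_F(pq,p'q')=\max(\|p-p'\|,\|q-q'\|)$.

(ii) A polygonal curve $z_0\cdots z_r$ is within Fréchet distance $\delta$ of $X$ if and only if there are $0=t_0\le\dots\le t_r=L$ with $d_F(X[t_h,t_{h+1}],z_hz_{h+1})\le\delta$ for all $h$.

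(iii) $d_F(X[s,t],X[s',t'])\le\max(|s-s'|,|t-t'|)$.

### 2.2. The $k$-shortcut Fréchet distance

A *shortcut curve* of $Y$ is a curve $y_{j_0}\cdots y_{j_r}$ with $1=j_0<\dots<j_r=m$. Its edges with $j_{h+1}>j_h+1$ are *shortcuts*. Fix $k\in\{0,1,\dots\}\cup\{\infty\}$, and call a shortcut curve *admissible* if it has at most $k$ shortcuts. The *$k$-shortcut Fréchet distance* is
$$\delta^*=\min\{d_F(X,Z): Z\text{ is admissible}\}.$$
For $k=\infty$, this is the shortcut Fréchet distance. A *$\kappa$-approximation* is an admissible curve $Z$ together with a number $v$ such that $d_F(X,Z)\le v\le\kappa\delta^*$.

A *$\kappa$-decider* receives a threshold $\delta>0$ and an accuracy $\varepsilon$. Either it *rejects*, and then $\delta^*>\delta$, or it *accepts* and returns an admissible $Z$ with $d_F(X,Z)\le\kappa(1+\varepsilon)\delta$.

### 2.3. Anchors and tunnels

An *anchor* is a pair $a=(t_a,p_a)\in[0,L]\times\mathbb R^d$. It is *$\delta$-free* if $\|X(t_a)-p_a\|\le\delta$. Following [DH13], two anchors with $t_a\le t_b$ define a *tunnel*, whose *price* is
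$$\operatorname{prc}(a,b)=d_F(X[t_a,t_b],p_ap_b).$$

### 2.4. Building blocks for the algorithm

**Data-Structure 2.2.** Given any $X$, parameters $\delta$ and $\varepsilon$, and $N$ anchors that are $\delta$-free, let $M=N+n$. In $O(\varepsilon^{1-2d}M\log M)$ time, one can build a representation of a relation $\leadsto$ on the anchors such that

(i) if $t_a\le t_b$ and $\operatorname{prc}(a,b)\le\delta$, then $a\leadsto b$;

(ii) if $a\leadsto b$, then $t_a\le t_b$ and $\operatorname{prc}(a,b)\le(1+6\varepsilon)\delta$.

An anchor can be *activated* with a value. A *query* with $b$ returns an active anchor $a\leadsto b$ of minimum value, or reports that there is none. Activating and querying each anchor at most once, in any order, takes $O(\varepsilon^{1-2d}M\log^2M)$ time in total. If a query may return any active $a\leadsto b$, the time is $O(\varepsilon^{1-2d}M\log M)$. See Section 5 for the proof.

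The next lemma is the only place where packedness is used directly. Call an edge of $X$ *sampled* if its parameter interval contains a multiple of $\eta$.

**Lemma 2.3.** *Let $X$ be $c$-packed, and let $0<\eta\le\rho$.*

*(i) A ball of radius $O(\rho)$ contains $X(t)$ for $O(c\rho/\eta)$ multiples $t$ of $\eta$.*

*(ii) There are $O(cn\rho/\eta)$ pairs of a vertex of $Y$ and a sampled edge within distance $\rho$ of each other. They can be listed in $O(n\log n+cn\rho/\eta)$ time.*

*Proof.* (i) Each such $t$, except possibly the last, contributes its own arc $X[t,t+\eta]$ to a concentric ball of radius $O(\rho)$.

(ii) For a sampled edge $e$, let $s_e$ be the power of two in $[|e|+\rho,\,2(|e|+\rho))$. Register $e$ with the $O(1)$ dyadic cubes of side $s_e$ that are within distance $\rho$ of it. For each $y_j$, add the dyadic cube $Q_j\ni y_j$ whose side is in $[\rho,2\rho)$. The inclusion forest of these $O(n)$ cubes can be computed in $O(n\log n)$ time using compressed quadtrees [Har11, Chapter 2].

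For each cube $Q$, list the edges within distance $\rho$ of $Q$ that are registered with $Q$ or with an ancestor of $Q$. These lists are computed top-down, by filtering the list of the parent. If $e$ is within distance $\rho$ of $y_j$, then $e$ is registered with the cube of side $s_e$ containing $y_j$. Hence $e$ is in the list of $Q_j$.

It remains to bound the size of a list. Let $s$ be the side of $Q$. If $s\ge4\rho$, every listed edge has length more than $s/2-\rho\ge s/4$. It contributes length at least $s/4$ to a fixed ball of radius $O(s)$, so there are $O(c)$ such edges. If $s<4\rho$, every listed edge contains a point $X(t)$, with $t$ a multiple of $\eta$, within distance $2\rho$ of $Q$. Each parameter belongs to at most two edges, so (i) gives the bound $O(c\rho/\eta)$. ∎

Finally, we use a standard search with increasing accuracy; see, e.g., [BDHR26].

**Lemma 2.4.** *Suppose we know $0<\alpha\le\delta^*$ and an admissible curve within distance $\kappa\beta$ of $X$. A $\kappa(1+\varepsilon)$-approximation can be computed using $O(\log\log(4+\beta/\alpha))$ calls to a $\kappa$-decider with accuracy $1$, followed by calls with smaller accuracies. Up to constant factors, these accuracies decrease geometrically and are all $\Omega(\varepsilon)$.*

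*Proof.* While $\rho=\beta/\alpha$ exceeds $1+\varepsilon$, call the decider with threshold $\alpha\rho^{1/3}$ and accuracy $\min(1,\rho^{1/3}-1)$. If it rejects, replace $\alpha$ by the threshold. Otherwise, keep the returned curve and replace $\beta$ by $\alpha\rho^{2/3}$. The assumptions are preserved, and $\log\rho$ is multiplied by $2/3$. Once $\rho<8$, the accuracy is $\Theta(\log\rho)$. At the end, return the current curve and $v=\kappa\beta$. ∎

For each decider in this paper, the time bounds of the latter calls sum to a constant times the bound for accuracy $\varepsilon$.

## 3. Approximating the shortcut Fréchet distance

In this section and the next, $X$ is $c$-packed. The algorithm does not need to know $c$.

### 3.1. The decision algorithm

Let $\Sigma$ consist of $L$ and the multiples of $\eta$ in $[0,L]$, and let $\delta'=\delta+\eta$. *Row $j$* consists of the $\delta'$-free anchors $(t,y_j)$ with $t\in\Sigma$. We compute the rows using Lemma 2.3 with $\rho=\delta'$. On each listed edge the relevant parameters form an interval, and $t=L$ is checked directly. We reject unless $(0,y_1)$ is in row $1$ and $(L,y_m)$ is in row $m$. Otherwise, we build Data-Structure 2.2 on all the rows, with threshold $\delta'$.

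**An unbounded number of shortcuts.** Activate $(0,y_1)$. For $j=2,\dots,m$, first query all the anchors of row $j$, and then activate those whose query succeeded. Accept if $(L,y_m)$ becomes active. Tracing the answers of the queries backwards gives a shortcut curve.

**At most $k$ shortcuts.** We proceed in the same order, and also compute costs. Set $\operatorname{cost}(0,y_1)=0$. For $b$ in row $j$, set
$$\operatorname{cost}(b)=\min_{\text{active }a\leadsto b}\big(\operatorname{cost}(a)+[\operatorname{row}(a)<j-1]\big),$$
where the bracket is $1$ if its condition holds, and $0$ otherwise. We use two copies of the data structure. In the first, the value of $a$ is $\operatorname{cost}(a)$. In the second, it is the pair $(-\operatorname{row}(a),\operatorname{cost}(a))$, ordered lexicographically. One of the two answers attains the minimum. Accept if $(L,y_m)$ becomes active with cost at most $k$.

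### 3.2. The main algorithm

For a finite set $P\subset\mathbb R^d$, sort its points by each coordinate in turn. Let $\operatorname{gap}(P)$ be the set of positive differences between consecutive coordinate values. Let $V$ be the set of vertices of both curves, and let $E$ be the set of unit direction vectors of the edges of $X$. Put
$$\mathcal C=\{gg' : g\in\operatorname{gap}(V),\ g'\in\operatorname{gap}(E)\cup\{1\}\},\qquad \Gamma=32dn^3 .$$

The binary searches below call the decider with accuracy $1$. Its answers need not be monotone in $\delta$. Nevertheless, a binary search that starts with a rejected value and a larger accepted value ends with two consecutive values, the smaller rejected and the larger accepted.

**First stage.** Search over $\mathcal C\cup\{0,\infty\}$, treating $0$ as rejected and $\infty$ as accepted. The products form an $O(n)\times O(n)$ matrix with sorted rows and columns, so an element of given rank can be selected in $O(n)$ time [FJ84]. Let $\alpha<\beta$ be the resulting values. If $\beta=\infty$, replace it by $\Gamma\alpha$.

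**Second stage.** Apply Lemma 2.3 with $\eta=\rho=\beta$. Let $S$ consist of the positive numbers among $\alpha$, $\beta$, and the distances of the listed pairs. Let
$$S'=\{x/(3\Gamma): x\in S\}\cup\{\Gamma x: x\in S\}.$$
If the decider accepts $\min S'$, return its curve and $v=0$. Otherwise, search over $S'$ to obtain consecutive values $\alpha'<\beta'$, and apply Lemma 2.4 with the bounds $\alpha'$ and $2\beta'$.

## 4. Analysis

### 4.1. Analysis of the decision procedure

**Lemma 4.1.** *The procedure of Section 3.1, run with $\varepsilon/13$ in place of $\varepsilon$, is a $1$-decider. It takes $O(cn\varepsilon^{-2d}\log(n/\varepsilon))$ time for $k=\infty$, and $O(cn\varepsilon^{-2d}\log^2(n/\varepsilon))$ time for any $k$.*

*Proof.* By induction on the rows, the procedure accepts exactly if there is a chain
$$(0,y_1)=a_0\leadsto a_1\leadsto\dots\leadsto a_r=(L,y_m)$$
whose rows increase strictly and define an admissible curve. By Observation 2.1(ii), this curve is within distance $(1+6\varepsilon)\delta'\le(1+13\varepsilon)\delta$ of $X$.

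Conversely, suppose that $\delta^*\le\delta$. Take an optimal curve and the parameters $t_h$ of Observation 2.1(ii), and round each $t_h$ down to $\Sigma$. This preserves their order and fixes $0$ and $L$. By Observation 2.1(iii), every price is now at most $\delta'$. In particular, the rounded anchors are $\delta'$-free, and they form a chain as above.

By Lemma 2.3, there are $O(cn/\varepsilon)$ anchors, and they are found in $O(n\log n+cn/\varepsilon)$ time. The time bounds now follow from Data-Structure 2.2. ∎

### 4.2. Analysis – understanding the possible distances

Define three sets of positive numbers:

- $\mathcal D$ contains the distances between distinct points of $V$.
- $\mathcal A$ contains $1$ and the distances between distinct points of $E$.
- $\mathcal H$ contains the positive distances between a vertex of $Y$ and an edge of $X$.

Let $\mathcal D\cdot\mathcal A$ be the set of pairwise products. Note that it contains $\mathcal D$.

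**Lemma 4.2.** *Let $Z$ be a shortcut curve with $\varphi=d_F(X,Z)>0$. Then $\varphi$ is within a factor of $32n$ of an element of $\mathcal H\cup(\mathcal D\cdot\mathcal A)$.*

*Proof.* Let $\gamma=\varphi/(32n)$. We may assume that no element of $\mathcal D\cup\mathcal H$ lies in $[\gamma,32n\varphi]$. Write $Z=z_0\cdots z_r$, and take $t_0,\dots,t_r$ from Observation 2.1(ii) with threshold $\varphi$.

We first move these parameters so that each vertex of $Z$ is matched to a very close point. For $0<h<r$, take an edge of $X$ containing the parameter $t_h$, and let $t_h'$ be the parameter of its point closest to $z_h$. Put $t'_0=0$ and $t'_r=L$. Each distance $\|X(t'_h)-z_h\|$ is at most $\varphi$, and so, by assumption, it is less than $\gamma$. Hence $|t_h'-t_h|\le\varphi+\gamma$.

To restore the order, put $t''_g=\max_{h\le g}t'_h$. If this maximum is attained at $h$, then
$$t_g-(\varphi+\gamma)\le t'_g\le t'_h\le t_g+(\varphi+\gamma).$$
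It follows that $\|z_g-z_h\|\le2\varphi+4\gamma$, and so, by assumption, $\|z_g-z_h\|<\gamma$. We conclude that
$$|t''_g-t_g|\le\varphi+\gamma\qquad\text{and}\qquad\|X(t''_g)-z_g\|<2\gamma .$$
Moreover, $X(t''_g)$ is within distance $\gamma$ of a point of $V$.

By Observation 2.1(ii), there is an index $g$ such that the subcurve $W=X[t''_g,t''_{g+1}]$ has $\omega:=d_F(W,z_gz_{g+1})\ge\varphi$. By Observation 2.1(iii), $\omega\le2\varphi+\gamma\le3\varphi$. The curve $W$ is not a single point, since otherwise $\omega<2\gamma$. Let its edges have lengths $\ell_i$ and directions $u_i\in E$. Let $b$ be the index of a longest edge, and put
$$\psi=\max_i\,\ell_i\|u_i-u_b\| .$$

To bound $\psi$ from below, replace every edge vector $\ell_iu_i$ by $\ell_iu_b$, keeping the starting point. This turns $W$ into a segment and moves each vertex by at most $n\psi$. The endpoints of this segment are within $n\psi+2\gamma$ of $z_g$ and $z_{g+1}$. Thus $\varphi\le\omega\le2n\psi+2\gamma$, which gives $\psi\ge\varphi/(4n)$.

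To bound $\psi$ from above, let $u$ be the direction of $z_gz_{g+1}$, or any unit vector if $z_g=z_{g+1}$. The matching shows that each $\ell_iu_i$ is within $2\omega$ of $\mu_iu$, for some $\mu_i\ge0$. Then $|\ell_i-\mu_i|\le2\omega$, so $\ell_i\|u_i-u\|\le4\omega$. Since $\ell_i\le\ell_b$, we get $\psi\le8\omega\le24\varphi$.

Finally, let $i$ attain $\psi$. Then $\ell_i\ge\psi/2\ge4\gamma$. Both endpoints of this edge of $W$ are within $\gamma$ of points of $V$. So some $x\in\mathcal D$ satisfies $|x-\ell_i|\le2\gamma\le\ell_i/2$. The product $x\|u_i-u_b\|$ belongs to $\mathcal D\cdot\mathcal A$ and lies in $[\psi/2,3\psi/2]\subseteq[\varphi/(8n),36\varphi]$. ∎

### 4.3. Analysis of the main algorithm

**Lemma 4.3.** *After the first stage, $\alpha\le\delta^*\le2\beta$. Furthermore, if $Z$ is admissible and $\varphi=d_F(X,Z)$ lies in $(0,2\beta]$, then $\varphi$ is within a factor of $\Gamma$ of an element of $S$.*

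*Proof.* Let $x>0$ be a distance between two points of a set $P$ of at most $n$ points. Consider the coordinate in which they differ most, and the largest gap $g$ between them in this coordinate. Then
$$g\le x\le\sqrt d\,n\,g.\tag{4.1}$$

The bounds on $\delta^*$ follow from the answers of the decider, except when $\beta$ was replaced by $\Gamma\alpha$. In that case $\alpha=\max\mathcal C$, and $\delta^*\le\operatorname{diam}V\le\beta$ by (4.1).

Thus $\alpha\le\varphi\le2\beta$, and we are done if $\varphi\le\Gamma\alpha$ or $\varphi\ge\beta/\Gamma$. Assume that neither holds. Since $\mathcal C$ has no element in $(\alpha,\beta)$, no element of $\mathcal C$ is within a factor of $\Gamma$ of $\varphi$.

Let $x$ be the number provided by Lemma 4.2. By (4.1), each element of $\mathcal D\cdot\mathcal A$ is within a factor of $dn^2$ of an element of $\mathcal C$. So $x\notin\mathcal D\cdot\mathcal A$, and $x$ is the distance between a vertex $y$ of $Y$ and an edge $e$ of $X$.

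We have $x<|e|$. Otherwise, $x$ would be within a factor of two of the distance from $y$ to an endpoint of $e$, and hence within a factor of $2\sqrt d\,n\le dn^2$ of an element of $\mathcal C$. Therefore
$$|e|>x\ge\varphi/(32n)>dn^2\alpha .$$
By (4.1), there is a $g\in\operatorname{gap}(V)\subseteq\mathcal C$ with $\alpha<g\le|e|$. It follows that $|e|\ge\beta$, so $e$ is sampled for $\eta=\beta$. Also, $x\le32n\varphi<\beta$. Thus the pair $(y,e)$ is listed, and $x\in S$. ∎

### 4.4. Result

**Theorem 4.4.** *Let $X$ be a $c$-packed polygonal curve and $Y$ an arbitrary polygonal curve in $\mathbb R^d$, with $n$ vertices in total, and let $0<\varepsilon\le1$. A $(1+\varepsilon)$-approximation to their shortcut Fréchet distance, including the shortcut curve, can be computed in time*
$$O\big(cn\log^2n+cn\,\varepsilon^{-2d}\log(n/\varepsilon)\big).$$
*For any $k$, a $(1+\varepsilon)$-approximation to their $k$-shortcut Fréchet distance can be computed in time $O(cn\log^3n+cn\,\varepsilon^{-2d}\log^2(n/\varepsilon))$.*

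*Proof.* Suppose the decider accepts $\min S'$. The returned curve has distance less than $(\min S)/\Gamma$ from $X$, so by Lemma 4.3 this distance is zero.

Otherwise $\delta^*>0$, and Lemma 4.3 gives an $x\in S$ with $x/\Gamma\le\delta^*\le\Gamma x$. In particular, $\max S'$ is accepted, so the second search is well defined. It yields $\alpha'<\delta^*$ and an admissible curve within distance $2\beta'$ of $X$.

Recall that $\alpha'$ and $\beta'$ are consecutive in $S'$. From $\alpha'<\Gamma x$ we get $\beta'\le\Gamma x$. From $\beta'\ge\delta^*/2>x/(3\Gamma)$ we get $\alpha'\ge x/(3\Gamma)$. Hence $\beta'/\alpha'\le3\Gamma^2$, and Lemma 2.4 returns a $(1+\varepsilon)$-approximation.

Overall, there are $O(\log n)$ calls to the decider with accuracy $1$, followed by the final calls of Lemma 2.4. All other work takes $O(cn\log n)$ time. Lemma 4.1 gives the stated bounds. ∎

## 5. A data structure for tunnels

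We now realize Data-Structure 2.2. Here $X$ is arbitrary.

### 5.1. The data structure

A *cell* is a dyadic cube whose closure meets the unit sphere. For each cell $Q$, fix a unit vector $u_Q$ in its closure, computable in constant time.

**Preprocessing.** Build a balanced binary search tree on the distinct parameters of the anchors and of the vertices of $X$. Consider a node with key $\tau$. The keys in its subtree are consecutive, so $X$ is linear between any two neighboring ones. For each point $z\in X(\tau)+G$, we perform two sweeps and build one forest.

Let $\tau=\tau_0<\tau_1<\cdots$ be the keys in the subtree that are at least $\tau$. In step $i$ of the *forward sweep*, put
$$R_i=3\delta+\max_{0\le h\le i}\|X(\tau_h)-z\|,$$
and let $s_i$ be the largest power of two with $\sqrt d\,s_i\le\eta/R_i$. Note that $s_i\le s_{i-1}$. For a cell $Q$ of side $s_i$, define
$$\lambda_i(Q)=\min\big\{\lambda\ge\lambda_{i-1}(Q') : \|z+\lambda u_Q-X(\tau_i)\|\le\delta+2\eta\big\},$$
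where $Q'\supseteq Q$ is the cell of side $s_{i-1}$. For $i=0$, the lower bound on $\lambda$ is $0$. The minimum of the empty set is $\infty$.

The cell $Q$ is *live* in step $i$ if $\lambda_i(Q)<\infty$. In that case $\lambda_i(Q)\le R_i$, and $Q'$ is live in step $i-1$. An anchor $b$ with $t_b=\tau_i$ is *attached* to a live cell $Q$ of step $i$ if
$$\|z+\lambda u_Q-p_b\|\le2\eta\quad\text{for some }\lambda\in[\lambda_i(Q),R_i].$$

The *backward sweep* is defined in the same way. It visits the keys that are at most $\tau$ in decreasing order, and it uses $z-\lambda u_Q$ in place of $z+\lambda u_Q$.

Merge the steps of the two sweeps into one list of non-increasing side length, keeping the order within each sweep. The forest has one layer per step. Layer $g$ consists of the cells that have the side length of step $g$ and contain a cell that is live in step $g$ or in a later step of the list. The parent of a node is the cell of the preceding layer that contains it.

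Call two nodes *comparable* if one is an ancestor of the other, or if they are equal. Two nodes of this forest are comparable exactly if their cells are nested.

Now take the disjoint union of the forests for all pairs $(\tau,z)$. Let $\operatorname{Out}(a)$ be the set of nodes to which $a$ is attached in backward sweeps, and let $\operatorname{In}(a)$ be the corresponding set for forward sweeps. Define $a\leadsto b$ if some node of $\operatorname{Out}(a)$ is comparable to some node of $\operatorname{In}(b)$.

**Answering a query.** Number the leaves in depth-first order. Two nodes are comparable exactly if their intervals of leaves intersect. Each leaf stores a value, initially $\infty$, and the anchor that provided it. To activate $a$ with value $v$, replace each stored value $x$ by $\min(x,v)$ in the intervals of $\operatorname{Out}(a)$. To query $b$, take the minimum over the intervals of $\operatorname{In}(b)$. A segment tree performs each interval operation in logarithmic time.

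If values are irrelevant, each node stores two labels instead. To activate $a$, write $a$ into the first label of the nodes of $\operatorname{Out}(a)$ and their ancestors, and into the second label of these nodes and their descendants. Each traversal stops at nodes where the respective label is already set, so every label is written once. A query with $b$ looks for a label in $\operatorname{In}(b)$.

### 5.2. Analysis

By the choice of $s_i$, if $Q$ has side $s_i$ and $u$ is in its closure, then
$$\|\lambda u-\lambda u_Q\|\le\eta\qquad\text{for all }0\le\lambda\le R_i.\tag{5.1}$$

**Lemma 5.1.** *If $t_a\le t_b$ and $\operatorname{prc}(a,b)\le\delta$, then $a\leadsto b$.*

*Proof.* Let $\tau\in[t_a,t_b]$ be the key of the lowest common ancestor of $t_a$ and $t_b$ in the search tree. Fix a matching of $X[t_a,t_b]$ and $p_ap_b$ of width at most $\delta$. Let $z^*$ be a point matched to $X(\tau)$, and choose $z\in X(\tau)+G$ within distance $\eta$ of $z^*$. Let $u$ be the direction of $p_ap_b$, or any unit vector if $p_a=p_b$.

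Consider the forward sweep for $(\tau,z)$, and let $t_b=\tau_i$. There are numbers $0=\mu_0\le\dots\le\mu_i\le\mu$ such that $X(\tau_h)$ is matched to $z^*+\mu_hu$, and $p_b=z^*+\mu u$. The triangle inequality gives $\mu_h\le R_h$ and $\mu\le R_i$.

Let $Q_h$ be the cell of side $s_h$ containing $u$. By (5.1),
$$\|z+\mu_hu_{Q_h}-X(\tau_h)\|\le\delta+2\eta .$$
By induction, $\lambda_h(Q_h)\le\mu_h$ for all $h\le i$. Similarly, $\|z+\mu u_{Q_i}-p_b\|\le2\eta$. So $b$ is attached to $Q_i$.

By the same argument, the backward sweep attaches $a$ to a cell containing $u$. The two cells intersect, and are therefore nested. ∎

**Lemma 5.2.** *If $a\leadsto b$, then $t_a\le t_b$ and $\operatorname{prc}(a,b)\le\delta+6\eta$.*

*Proof.* The two comparable nodes belong to the forest of a single pair $(\tau,z)$, so $t_a\le\tau\le t_b$. Let $u$ be a unit vector in the closure of the smaller of their cells.

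Suppose $b$ is attached to $Q_i$ in step $i$, using the value $\lambda$. Let $Q_h\supseteq Q_i$ be the cells of the earlier forward steps. All their closures contain $u$, and
$$0\le\lambda_0(Q_0)\le\dots\le\lambda_i(Q_i)\le\lambda .$$
By (5.1), the point $z+\lambda_h(Q_h)u$ is within $\delta+3\eta$ of $X(\tau_h)$. Also, $p'_b=z+\lambda u$ is within $3\eta$ of $p_b$, and hence within $\delta+3\eta$ of $X(t_b)$. The backward sweep gives corresponding points on the opposite ray, ending with a point $p'_a$ within $3\eta$ of $p_a$.

Together, these points appear in order along the segment $p_a'p_b'$. Each is within $\delta+3\eta$ of its partner on $X[t_a,t_b]$, and $X$ is linear between consecutive partners. By Observation 2.1, $d_F(X[t_a,t_b],p'_ap'_b)\le\delta+3\eta$. Since $d_F(p'_ap'_b,p_ap_b)\le3\eta$, the claim follows. ∎

**Lemma 5.3.** *Every step has $O(\varepsilon^{1-d})$ live cells, and every layer has $O(\varepsilon^{1-d})$ nodes. They can be computed in $O(\varepsilon^{1-d})$ time per step.*

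*Proof.* Consider step $i$ of a forward sweep; backward sweeps are symmetric. Let $h\le i$ attain the maximum in $R_i$, and put $v=X(\tau_h)-z$. Then $s_h=s_i$, so a cell $Q$ that is live in step $i$ is also live in step $h$. Thus $\|\lambda u_Q-v\|\le3\delta$ for some $\lambda\ge0$, and in particular $|\lambda-\|v\||\le3\delta$. If $\|v\|>3\delta$, it follows that
$$\Big\|u_Q-\frac{v}{\|v\|}\Big\|\le\frac{6\delta}{\|v\|}\le\frac{12\delta}{R_i}.$$
If $\|v\|\le3\delta$, then $12\delta/R_i\ge2$. In both cases, the closures of all live cells meet a known spherical cap of radius $12\delta/R_i=O(s_i/\varepsilon)$. There are $O(\varepsilon^{1-d})$ such cells.

To enumerate them, cover the cap by $O(1)$ dyadic cubes of side $\Theta(s_i/\varepsilon)$, and subdivide recursively, discarding cubes that miss the sphere. The work is a geometric sum, bounded by $O(\varepsilon^{1-d})$. The live cells of a step lie in a block of $O(\varepsilon^{-d})$ grid cubes. A table of this size, allocated once and reused, therefore provides the values of the preceding step in constant time.

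Now consider layer $g$. In each of the two sweeps, take the first step at position $g$ or later in the merged list, if there is one. Every later live cell is contained in a live cell of one of these steps. Each live cell of these steps lies in exactly one cell of layer $g$, which bounds the size of the layer. It also shows that the layer lies in two blocks as above. We compute the layers from last to first: layer $g$ consists of the live cells of step $g$ and the cells containing those of layer $g+1$. Duplicates are removed using two tables. ∎

**Theorem 5.4.** *Data-Structure 2.2 can be realized within the stated bounds.*

*Proof.* Properties (i) and (ii) are Lemmas 5.1 and 5.2. Every key and every anchor takes part in $O(\varepsilon^{-d}\log M)$ sweeps. By Lemma 5.3, it accounts for $O(\varepsilon^{1-d})$ time, nodes and attachments in each of them. This gives the preprocessing time, and also the total time for the version with labels.

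For the version with values, we use a separate segment tree for each tree of the forest. Each root has side $\Omega(\varepsilon)$, since $R_0\le4\delta$. A tree has $O(\varepsilon^{1-d}M)$ leaves, so an interval operation takes $O(\log(M/\varepsilon))$ time. This is $O(\log M)$ if $\varepsilon\ge1/M$. If $\varepsilon<1/M$, we instead decide for every pair of anchors whether its price is at most $\delta$, in $O(n)$ time per pair [AG95], and store the relation explicitly. This takes $O(M^3)=O(\varepsilon^{1-2d}M)$ time, including all queries. ∎

## 6. Arbitrary curves

In this section $k=\infty$, no packedness is assumed, and all coordinates are in $\{0,\dots,U\}$, where $U\ge4$.

The Fréchet distance of two polygonal curves is a vertex-vertex distance, a vertex-edge distance, or the common distance of two distinct vertices to some point [AG95]. For our inputs, it is therefore either zero or at least $1/(dU)$. Given a $\kappa$-decider with $\kappa\le3$, we first call it with threshold $\alpha=1/(7dU)$ and accuracy $1$. If it accepts, the returned curve has distance zero. Otherwise, we apply Lemma 2.4 with $\alpha$, $\beta=dU$, and the curve $Y$. This makes $O(\log\log U)$ calls with accuracy $1$, and all thresholds are $\Omega(1/U)$. It remains to construct deciders.

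### 6.1. A greedy algorithm

Call $[s,t]$ *$\Delta$-straight* if $X[s,t]$ is within Fréchet distance $\Delta$ of some segment. Subintervals inherit this property. The next lemma is a form of the monotonicity lemma of [DH13].

**Lemma 6.1** ([DH13]). *If $[s,t]$ is $\Delta$-straight, $\|p-X(s)\|\le\Delta$ and $\|q-X(t)\|\le\Delta$, then $d_F(X[s,t],pq)\le3\Delta$.*

*Proof.* The endpoints of the witnessing segment are within $2\Delta$ of $p$ and $q$. Apply Observation 2.1(i) and the triangle inequality. ∎

We also use the segment query structure of [DH13, Section 5]. For $\varepsilon\le1/2$, it preprocesses any curve $X$ in $O(\varepsilon^{-2d}\log^2(1/\varepsilon)\,n\log^2n)$ time. Given a segment $pq$, parameters $s\le t$, and the edges containing them, it returns a number between $d_F(X[s,t],pq)$ and $(1+\varepsilon)\,d_F(X[s,t],pq)$ in $O(\varepsilon^{-2}\log n\log\log n)$ time.

Put $\Delta=(1+\varepsilon)^2\delta\le4\delta$. The procedure $\operatorname{test}(s,t)$ queries all segments from a point of $X(s)+G$ to a point of $X(t)+G$. It succeeds if some answer is at most $\Delta$. Thus it succeeds on every $\delta$-straight interval, and only on $\Delta$-straight intervals.

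#### The decision algorithm

On each edge, *mark* both endpoints and the parameters at distance $i\eta$ from an endpoint, for $i\le\lceil25/\varepsilon\rceil$. Distribute the marks $x$ into grid cubes of diameter $\eta$ according to the points $X(x)$, and sort the marks in each cube.

Reject if $\|X(0)-y_1\|>\delta$ or $\|X(L)-y_m\|>\delta$. Otherwise, start with $Z=(y_1)$ and $t=\sigma=0$. Write $x^+$ for the first vertex parameter larger than $x$. For $j=2,\dots,m-1$, do the following.

1. Set $\sigma\leftarrow\max(\sigma,t)$. While $\sigma<L$ and $\operatorname{test}(t,\sigma^+)$ succeeds, set $\sigma\leftarrow\sigma^+$.
2. For each grid cube within distance $\delta+\eta$ of $y_j$, its largest mark in $[t,\sigma]$, if any, is a *candidate*.
3. Select up to three edges. Two are the edges containing $[t,t^+]$ and $[\sigma,\sigma^+]$. For the third, perform a binary search on the vertices in $[t,\sigma]$, comparing their distances from $X(t)$ with $\|y_j-X(t)\|$ as if these distances were increasing, and select the edge where the search ends.
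4. On each selected edge, find the largest parameter $x$ with $\|X(x)-y_j\|\le\delta$. It is a candidate if $x\ge t$ and $\operatorname{test}(t,x)$ succeeds.
5. If there is a candidate, append $y_j$ to $Z$ and replace $t$ by the largest candidate.

Finally, if $\operatorname{test}(t,L)$ succeeds, append $y_m$ and accept. Otherwise, reject.

#### Analysis

After step 1, the interval $[t,\sigma]$ is $\Delta$-straight, and $\sigma$ is either $t$ or a vertex parameter. Hence, for every candidate $x$, the interval $[t,x]$ is $\Delta$-straight and $\|X(x)-y_j\|\le\delta+2\eta\le\Delta$.

**Lemma 6.2.** *Suppose that at the start of iteration $j$ there is a $t^*>t$ such that $X[t,t^*]$ is within Fréchet distance $\delta$ of a segment ending at $y_j$. Then some candidate is at least $t^*$.*

*Proof.* Suppose first that $t^*$ lies on a selected edge. Step 4 finds a parameter $x\ge t^*$. By convexity, all of $X[t^*,x]$ is within $\delta$ of $y_j$. So $[t,x]$ is $\delta$-straight, and $x$ is a candidate.

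If $\sigma<L$, then $[t,\sigma^+]$ is not $\delta$-straight, so $t^*<\sigma^+$. We may therefore assume that $t^*$ lies on an edge $e$ whose whole parameter interval is in $[t,\sigma]$. If $t^*$ is within $25\delta$ of an endpoint of $e$, then $e$ has a mark in $[t^*,t^*+\eta]$. Its cube is inspected in step 2, and yields a candidate that is at least $t^*$.

Otherwise, we show that the binary search selects $e$. Match $X[t,\sigma]$ to a segment with width at most $4\delta$. Let $\lambda(x)$ be the distance from the start of this segment to a point matched to $X(x)$. Then $\lambda$ is non-decreasing, and
$$\big|\,\|X(x)-X(t)\|-\lambda(x)\,\big|\le8\delta .$$
In particular, $\|y_j-X(t)\|$ is within $9\delta$ of $\lambda(t^*)$. At both endpoints of $e$, the value of $\lambda$ differs from $\lambda(t^*)$ by more than $25\delta-8\delta=17\delta$. So the vertices in $[t,t^*]$ have distance less than $\lambda(t^*)-9\delta$ from $X(t)$, and those in $[t^*,\sigma]$ have distance more than $\lambda(t^*)+9\delta$. Every comparison therefore directs the search towards $e$. ∎

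**Theorem 6.3.** *For any two polygonal curves with $n$ vertices in $\{0,\dots,U\}^d$, a $(3+\varepsilon)$-approximation to the shortcut Fréchet distance can be computed in $O\big(n\log^2n\,(\varepsilon^{-2d-2}+\log\log U)\big)$ time.*

*Proof.* If the procedure accepts, Lemma 6.1 applies to each edge of $Z$. Hence $d_F(X,Z)\le3\Delta\le3(1+3\varepsilon)\delta$.

Suppose that $\delta^*\le\delta$. Take an optimal curve $y_{j_0}\cdots y_{j_r}$, with parameters $t_0,\dots,t_r$. We claim that $t\ge t_h$ after iteration $j_h$, for $0<h<r$. By induction, $t\ge t_{h-1}$ at the start of this iteration. If $t<t_h$, then $X[t,t_h]$ is within Fréchet distance $\delta$ of a suffix of the segment $y_{j_{h-1}}y_{j_h}$, and Lemma 6.2 proves the claim. At the end we have $t\ge t_{r-1}$, so $[t,L]$ is $\delta$-straight and the procedure accepts.

Run with $\varepsilon/3$, the procedure is thus a $3$-decider. Since $\sigma$ never decreases, it performs $O(n)$ tests, each consisting of $O(\varepsilon^{-2d})$ segment queries. Sorting and searching the marks takes $O(\varepsilon^{-d}n\log(n/\varepsilon))$ time. Including the preprocessing, one call takes $O(\varepsilon^{-2d-2}n\log^2n)$ time. The search described at the start of this section completes the proof. ∎

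### 6.2. An approximation scheme

Without packedness, the rows of Section 3.1 can contain quadratically many anchors. Instead, we use anchors that depend only on $X$. For each anchor, we compute the earliest vertex of $Y$ with which it can be reached.

Cut each edge of $X$ at its midpoint. Cut each half again at the distances $\delta((1+\varepsilon)^i-1)$, for $i\ge1$, from its endpoint that is a vertex of $X$. The resulting closed parameter intervals are *pieces*, and there are $O(\varepsilon^{-1}n\log U)$ of them. If $s$ and $s'$ lie in the same piece and $\sigma$ is either endpoint of its edge, then
$$|s-s'|\le\varepsilon(\delta+|s-\sigma|).\tag{6.1}$$
We add the degenerate pieces $\{0\}$ and $\{L\}$, as the first and the last piece.

A piece can be much longer than $\delta$. Nevertheless, sliding the endpoint of a tunnel along a piece has little effect on its price.

**Lemma 6.4.** *Let the piece $I$ precede the piece $J$, and let $w,w'\in G$. For $s\in I$ and $t\in J$, let $f(s,t)$ be the price of the tunnel from $(s,X(s)+w)$ to $(t,X(t)+w')$. Then, for all $s,s'\in I$ and $t,t'\in J$,*
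$$f(s',t')\le(1+8\varepsilon)^2\max(\delta,f(s,t)).$$

*Proof.* If $I$ and $J$ lie on the same edge, then $f\le\delta$. Otherwise, put $D=\max(\delta,f(s,t))$. By symmetry, it suffices to prove $f(s',t)\le(1+8\varepsilon)D$. Let the edge of $I$ have direction $v$ and end at the parameter $\sigma$. Put $\ell=\sigma-s$. If $\ell\le\delta$, then $|s-s'|\le2\varepsilon\delta$, and Observation 2.1 gives $f(s',t)\le D+4\varepsilon\delta$.

Suppose that $\ell>\delta$. By (6.1), the ratio $\theta=(\sigma-s')/\ell\ge0$ satisfies $|\theta-1|\le2\varepsilon$. Put
$$p=X(s)+w,\qquad p'=X(s')+w,\qquad q=X(t)+w'.$$
Let $x\in pq$ be matched to $X(\sigma)$ in an optimal matching. Then $p-x=-\ell v+\xi$, where $\|\xi\|\le2D$. Define
$$p''=x+\theta(p-x)=p'+(\theta-1)\xi .$$
The point $x$ lies on the segment $p''q$, and $\|p''-p'\|\le4\varepsilon D$. Match $X[s',\sigma]$ linearly to $p''x$, and match $X[\sigma,t]$ to $xq$ as before. This has width at most $D+4\varepsilon D$. Replacing $p''$ by $p'$ adds at most $4\varepsilon D$. ∎

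Let $I$ be a non-degenerate piece, and let $w,w'\in G$. A pair of indices $j\le j'$ is a *$\rho$-visit* of $(I,w,w')$ if there are $s\le s'$ in $I$ with
$$\|y_j-X(s)-w\|\le\rho\qquad\text{and}\qquad\|y_{j'}-X(s')-w'\|\le\rho .$$
We find visits by tabulating answers for small blocks of points.

**Lemma 6.5.** *After $O(\varepsilon^{-2d}n^{2-1/(2d-1)}\log n)$ preprocessing time, the following query can be answered in $O(n^{1-1/(2d-1)}\log n)$ time. Given $(I,w,w')$ and an index $i$, the query returns either nothing or a $5\sqrt d\,\eta$-visit $(j,j')$ with $j\ge i$. If there is an $\eta$-visit $(l,l')$ with $l\ge i$, it returns a pair with $j'\le l'$.*

*Proof.* We build one structure for each pair $(w,w')$ and each of the $2d$ signed coordinate axes. A query uses the signed axis along which the direction of $I$ has its largest component. Assume that this is the positive first axis. The line supporting $X(I)$ then has equations $x_h=a_hx_1+b_h$, with $|a_h|\le1$, for $h=2,\dots,d$.

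For each $j$, create a red point $y_j-w$ and a blue point $y_j-w'$, both with index $j$. The *key* of a point $x$ is $x_1-\eta$ if it is red, and $x_1+\eta$ if it is blue. Sort the points by key, putting red first in case of ties. A point is *close* if $|x_h-a_hx_1-b_h|\le2\eta$ for all $h\ge2$. It is *in range* if its key is within $2\eta$ of the first coordinate of some point of $X(I)$.

A *good pair* consists of a red point with index $j$ and a later blue point with index $j'$, both close and in range, such that $i\le j\le j'$. The query returns a good pair that minimizes $j'$.

Every $\eta$-visit $(l,l')$ with $l\ge i$ gives a good pair. Indeed, both of its points are close and in range. The red key is at most $X(s)_1$, and the blue key is at least $X(s')_1\ge X(s)_1$. Conversely, given a good pair, map each of its points to the point of $X(I)$ whose first coordinate is nearest to its key. This preserves their order. It changes the first coordinate by at most $3\eta$, and every other coordinate by at most $5\eta$. So a good pair is a $5\sqrt d\,\eta$-visit.

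Split the sorted list into blocks of $B=\lceil n^{1/(2d-1)}\rceil$ points. For a block and a coordinate $h$, the conditions for closeness define $O(B)$ lines in the $(a_h,b_h)$-plane. Preprocess their arrangement, which has $O(B^2)$ faces of all dimensions, for point location. A tuple of faces, one for each $h$, determines the close points of the block. For each of the $O(B^{2d-2})$ tuples, store three step functions of $i$:

- $\operatorname{red}(i)$ is the least index at least $i$ of a close red point of the block.
- $\operatorname{blue}(i)$ is defined in the same way for blue points.
- $\operatorname{pair}(i)$ is the best good pair inside the block, treating all its points as in range.

These take $O(B\log B)$ time per tuple. For the third function, scan the block backwards, keeping the blue indices in a search tree, to find the best partner of each red point. Then take suffix minima in the order of the red indices. In total, one structure takes $O(nB^{2d-2}\log n)$ time to build.

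The points in range form a contiguous part of the list. A query scans this part block by block, treating the $O(B)$ points of its two partial blocks as blocks of size one. It maintains the least index $r\ge i$ of a close red point in the blocks already scanned. Each block offers $\operatorname{pair}(i)$ and $(r,\operatorname{blue}(r))$ as answers, and then $r$ is replaced by $\min(r,\operatorname{red}(i))$. The best offer is an optimal good pair. The scan takes $O((n/B)\log n+B)$ time. ∎

#### The decision algorithm

For each piece $I$, with left endpoint $t_I$, and each $w\in G$, create the anchor $\langle I,w\rangle=(t_I,X(t_I)+w)$. Build Data-Structure 2.2 on these anchors, with threshold
$$\delta'=(1+8\varepsilon)^2(1+\varepsilon)\delta .$$
Activate, with value $1$, every anchor $\langle\{0\},w\rangle$ with $\|y_1-X(0)-w\|\le\eta$. Then handle the non-degenerate pieces $I$ in order.

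1. Query each anchor $\langle I,w\rangle$. If the query succeeds, let $i_w$ be the value of its answer.
2. For each such $w$ and each $w'\in G$, query Lemma 6.5 with $(I,w,w')$ and $i_w$.
3. For each $w'$ for which a visit was returned, activate $\langle I,w'\rangle$. Its value is the least second index among these visits.

Accept if the query succeeds for some anchor $\langle\{L\},w\rangle$ with $\|y_m-X(L)-w\|\le\eta$.

#### The result

**Theorem 6.6.** *For any two polygonal curves with $n$ vertices in $\{0,\dots,U\}^d$, a $(1+\varepsilon)$-approximation to the shortcut Fréchet distance can be computed in time*
$$O\big(\varepsilon^{-3d}\,n^{2-1/(2d-1)}\log^4(nU/\varepsilon)\big).$$

*Proof.* Suppose the procedure accepts. Tracing the answers backwards gives visits in an increasing sequence of pieces. Their indices, preceded by $1$ and followed by $m$, are non-decreasing. After removing repetitions, they define a shortcut curve $Z$.

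Move each vertex in this sequence to its associated point $X(s)+w$, which is at distance at most $5\sqrt d\,\eta$. The parameters $s$ are non-decreasing. In the resulting curve, an edge within one visit has price at most $\delta$, by Observation 2.1(i). Every other edge has price at most $(1+8\varepsilon)^2(1+6\varepsilon)\delta'$, by Data-Structure 2.2(ii) and Lemma 6.4. Hence $d_F(X,Z)\le(1+O(\varepsilon))\delta$.

Conversely, suppose that $\delta^*\le\delta$. Take an optimal curve $y_{j_0}\cdots y_{j_r}$, with parameters $t_h$, and choose $w_h\in G$ within $\eta$ of $y_{j_h}-X(t_h)$. Put $I_0=\{0\}$ and $I_r=\{L\}$. For $0<h<r$, let $I_h$ be the first non-degenerate piece containing $t_h$. If $I_h\ne I_{h+1}$, then Observation 2.1(i) and Lemma 6.4 bound the price of the tunnel between the corresponding anchors by $\delta'$. Thus
$$\langle I_h,w_h\rangle\leadsto\langle I_{h+1},w_{h+1}\rangle.\tag{6.2}$$

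We claim that whenever $I_h\ne I_{h+1}$, the anchor $\langle I_h,w_h\rangle$ is activated with value at most $j_h$. This holds for $h=0$. Otherwise, let $g$ be the least index with $I_g=I_h$. By induction and (6.2), step 1 for this piece finds $i_{w_g}\le j_{g-1}<j_g$. The pair $(j_g,j_h)$ is an $\eta$-visit of $(I_h,w_g,w_h)$, so Lemma 6.5 proves the claim. Applying the claim and (6.2) with $h=r-1$ shows that the procedure accepts.

After scaling $\varepsilon$ by a constant, we have a $1$-decider. It uses $O(\varepsilon^{-d-1}n\log U)$ anchors and makes $O(\varepsilon^{-2d-1}n\log U)$ queries to Lemma 6.5. One call therefore takes $O(\varepsilon^{-3d}n^{2-1/(2d-1)}\log^3(nU/\varepsilon))$ time. The search described at the start of this section gives the stated bound. ∎

## 7. Conclusions

The vertex-restricted shortcut Fréchet distance has a near-linear time approximation scheme as soon as the curve that is not being shortcut is packed. For arbitrary curves with bounded integer coordinates, the factor $3+\varepsilon$ is attainable in near-linear time, and the factor $1+\varepsilon$ in strongly subquadratic time.

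Several questions remain. We do not know whether a factor below three is possible in near-linear time for arbitrary curves, or what the best exponent in Theorem 6.6 is. It would also be interesting to remove the dependence on $U$ from Section 6, and to obtain an approximation scheme when shortcuts may start and end inside edges.
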